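\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathsf T}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fS}{\mathfrak S}
\newcommand{\st}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\codim}{codim}

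\title{The Generic Degree of Block Gaussian Belief Propagation:\\
State Sum, Sheets at Infinity, and Complete Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Green function of a block periodic Jacobi operator on a tree solves the covariance equations of Gaussian belief propagation with vector-valued variables. We determine the generic number of complex solutions for every finite graph and all vertex dimensions. It is a sum, over labelings of the edges by subsets, of products of nonnegative integer vertex weights. This solves the degree problem posed by Watanabe. The weights are Schubert coefficients of a Chern--Schwartz--MacPherson class on a product of Lagrangian Grassmannians, and we give an explicit formula for them in every dimension by localization on complete quadrics. All sheets of the generic spectral curve are unramified at infinity, and the state sum counts them by type. It is also the algebraic degree of the Stieltjes transform of the density of states. As applications, the diamond has $67$ sheets in dimension two and the bowtie has $1088$ sheets in dimension three.
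\end{abstract}

\section{Introduction}

\subsection{The counting problem}

Let $G$ be a finite multigraph without self-loops. Each vertex $i$, of degree $d_i$, carries a dimension $p_i\ge1$ and a symmetric $p_i\times p_i$ matrix $D_i$. Each edge $e=ij$ carries a $p_i\times p_j$ matrix $A_e$. Real data define a block periodic Jacobi operator on the universal cover of $G$. The vertex and edge blocks of its resolvent satisfy
\begin{equation}\label{eq:system}
\begin{pmatrix}V_i&C_e\\ C_e^\T&V_j\end{pmatrix}^{-1}
=\begin{pmatrix}Q_{i|e}&A_e\\ A_e^\T&Q_{j|e}\end{pmatrix},
\qquad
\sum_{e\ni i}Q_{i|e}-(d_i-1)V_i^{-1}=D_i-z .
\end{equation}
The unknowns are the symmetric matrices $V_i$ and the matrices $C_e$. The first equation defines the $Q_{i|e}$, and all displayed inverses are required to exist. These are also the fixed-point equations of Gaussian belief propagation \cite[Section~13]{W}. We write $N_\bp(G)$ for the number of complex solutions at generic coefficients, and $N_p(G)$ when all $p_i$ equal $p$. It is the number of sheets of the spectral curve over the $z$-line.

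Watanabe \cite{W} proved that $N_1(G)$ is the number $L(G)$ of edge subsets with no vertex of degree one, answering a question of Avni, Breuer and Simon \cite{ABS}. For blocks he proved generic irreducibility of the curve and asked for a formula of the same kind. At uniform dimension $p\ge2$ and cycle rank $\beta\ge2$ he obtained essentially one value: $N_2=36$ for the bowtie, two triangles with a common vertex, by a computer-assisted proof. We give the formula in general.

\subsection{Main results}

Write $[p]=\{1,\dots,p\}$. A \emph{labeling} assigns to each edge $e=ij$ a subset $S_e\subseteq[\min(p_i,p_j)]$.

\begin{maintheorem}[State sum]\label{thm:sum}
There are nonnegative integers $w_p(S_1,\dots,S_d)$, symmetric in the subsets $S_1,\dots,S_d\subseteq[p]$, such that for every $G$ and every $\bp$
\begin{equation}\label{eq:sum}
N_\bp(G)=\sum_{\textup{labelings}}\ \prod_i w_{p_i}\bigl(S_e:e\ni i\bigr).
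\end{equation}
\end{maintheorem}

\begin{maintheorem}[Sheets]\label{thm:sheets}
Let the coefficients be generic.
\begin{enumerate}
\item[(a)] Near $z=\infty$ the solutions of \eqref{eq:system} form $N_\bp(G)$ branches. On each of them $zV_i$ and $Q_{i|e}/z$ are analytic in $1/z$. The limit of $zV_i$ is invertible, and the limits of $Q_{i|e}/z$ at the two ends of $e$ have the same corank $r_e$. The number of branches with given $(r_e)$ is the part of the sum \eqref{eq:sum} in which $|S_e|=r_e$ for all $e$.
\item[(b)] If $G$ is connected and the coefficients are real, the Stieltjes transform of the density of states has degree exactly $N_\bp(G)$ over $\C(z)$.
\end{enumerate}
\end{maintheorem}

To state the formula for the weights, take variables $t_1,\dots,t_p$ and put
\[
u_a=t_a-t_{a+1},\qquad \Delta_p=\prod_{a<b}\frac{1+t_a-t_b}{t_a-t_b}.
\]
A set \emph{splits} $\{a,a+1\}$ if it contains exactly one of these two elements. Consider the $d$-th tensor power of the $\mathbb Q(t)$-vector space with basis $\st S$, $S\subseteq[p]$. The symmetric group $\fS_p$ acts on it semilinearly. The transposition $s_a=(a\ a{+}1)$ exchanges $t_a$ and $t_{a+1}$, and acts in every tensor factor by
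\begin{equation}\label{eq:action}
s_a\st S=\frac{\st S+u_a\st{s_aS}}{1-u_a}\ \text{ if $S$ splits $\{a,a+1\}$},\qquad s_a\st S=\st S\ \text{ otherwise}.
\end{equation}

A \emph{pattern} $\gamma$ is a partition of $[q]$, for some $0\le q\le p$, into consecutive blocks $B_1<\dots<B_k$ of size one or two. Put $\theta_j=2t_a$ if $B_j=\{a\}$ and $\theta_j=t_a+t_{a+1}$ if $B_j=\{a,a+1\}$. Set $\rho_\gamma=1$ for $q=0$, and otherwise
\[
\rho_\gamma=\frac{(-1)^{1+q(q+1)/2}}{(1+\theta_1)\prod_{j<k}(\theta_j-\theta_{j+1})}\prod_{\{a,a+1\}\in\gamma}\frac{u_a-1}{2u_a}.
\]
For $S=(S_1,\dots,S_d)$ let $M$ be the multiset of all elements of $S_1,\dots,S_d$ that exceed $q$. Put $\alpha_p(S)=1$. For $c=p-q>0$ put $\alpha_q(S)=0$ unless $|M|=c$, in which case
\[
\alpha_q(S)=\frac{(-1)^{m-1+\sum M}}{c!}\binom{c-1}{m-1},\qquad m=\min M-q .
\]
Finally let
\[
v_\gamma=\sum_S\alpha_q(S)\ \bigotimes_{e=1}^d\Bigl(\ \prod_{\{a,a+1\}\in\gamma\text{ split by }S_e}\frac1{1-u_a}\Bigr)\st{S_e}.
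\]

\begin{maintheorem}[Vertex weights]\label{thm:weights}
For all $p,d\ge1$ the tensor
\begin{equation}\label{eq:weights}
\sum_{\pi\in\fS_p}\pi\Bigl(\Delta_p\sum_\gamma\rho_\gamma v_\gamma\Bigr)
\end{equation}
is regular at $t=0$. Its value there is $\sum_Sw_p(S_1,\dots,S_d)\,\st{S_1}\otimes\dots\otimes\st{S_d}$.
\end{maintheorem}

For $p=1$ there are two patterns. They give weight $0$ if exactly one $S_e$ is nonempty and weight $1$ otherwise, which recovers $N_1(G)=L(G)$.

\begin{maintheorem}[Low dimensions]\label{thm:low}
\begin{enumerate}
\item[(a)] Let $n_1,n_2,n_{12}$ count the $S_e$ equal to $\{1\},\{2\},\{1,2\}$, and put $j=n_1+n_2$ and $\nu=n_2+n_{12}$. Then
\[
w_2=1+\binom j2-n_1\one_{\nu=0}-j\,\one_{\nu=1}-n_2\one_{\nu=2}+\epsilon,
\]
where $\epsilon=1$ if $(n_1,n_2,n_{12})$ is $(2,0,0)$ or $(0,2,0)$, $\epsilon=-1$ if it is $(0,0,1)$, and $\epsilon=0$ otherwise.
\item[(b)] The diamond, $K_4$ minus an edge, has $N_2=67$. For $k$ triangles with a common vertex, $N_2=2^{2k-1}(k^2+2)-k2^{k+1}+2k$.
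\item[(c)] For connected $G$ and any $p\ge2$, the equality $N_p(G)=L(G)^p$ holds if and only if $\beta\le1$.
\item[(d)] The bowtie has $N_3=1088$.
\end{enumerate}
\end{maintheorem}

\subsection{Open problems addressed}

\begin{center}\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{7.2cm}>{\raggedright\arraybackslash}p{4.8cm}l@{}}
\toprule
Question in \cite{W} & Result here & Where\\
\midrule
Problem 16.5: a sum of products of local weights for the block degree & All graphs and all dimensions & Theorems~\ref{thm:sum},~\ref{thm:weights}\\
Remark 14.18(c): the points over $z=\infty$ & Unramified; counted by type & Theorem~\ref{thm:sheets}\\
Remark 14.18(a): exact values behind the bounds $N_2\ge66$ (diamond), $N_3\ge1079$ (bowtie) & $67$ and $1088$ & Theorem~\ref{thm:low}\\
\bottomrule
\end{tabular}
\end{center}

Problem 16.5 also asks for the permutation group of the $36$ sheets of the bowtie. We do not determine that group.

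\subsection{An example}

A vertex of degree two forces equal labels on its two edges (Lemma~\ref{lem:positive}). A contributing labeling of the bowtie is therefore a pair $(S,S')$, one label per triangle, and it has weight $w_p(S,S,S',S')$. For $p=2$ these weights are
\[
\begin{array}{c|cccc}
&\emptyset&\{1\}&\{2\}&\{1,2\}\\\hline
\emptyset&1&1&1&1\\
\{1\}&1&3&5&2\\
\{2\}&1&5&7&2\\
\{1,2\}&1&2&2&1
\end{array}
\]
Their sum is $36$. Grouping them by $(|S|,|S'|)$ gives $1,1,1,1,2,2,4,4,20$, the nine numbers obtained by elimination in \cite[Appendix~C]{W}. The formula also reproduces the value $14$ for four parallel edges with dimensions $(1,2)$ \cite[Proposition~14.12]{W}. It shows that the $310$ solutions certified in \cite[Appendix~D]{W} for three triangles attain the generic count.

\subsection{Related work}

For a single cycle, \eqref{eq:system} is a periodic Riccati equation, whose $2^p$ solutions correspond to invariant Lagrangian subspaces \cite{LR,W}. The scalar count of \cite{W} and its binary analogue \cite{Wb} are obtained by solving the equations at weak coupling. For blocks the limiting equations remain coupled across the graph, and we count their solutions without solving them.

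That fixed points of belief propagation are critical points of the Bethe free energy is due to Yedidia, Freeman and Weiss \cite{YFW}. Counting critical points by an Euler characteristic goes back to \cite{OT,Si,CHKS,Huh}; Lemma~\ref{lem:euler} is a version of that argument with general translates in place of general exponents. Related positivity results for Schubert cells are in \cite{SSW}. The action \eqref{eq:action} is the known action of rational $R$-matrices on stable envelopes and on Chern--Schwartz--MacPherson classes \cite{MO,RV,MNS}. Complete quadrics were used for Gaussian maximum likelihood degrees in \cite{MMW}. The main new computation here is the class of the vertex variety in Section~\ref{sec:vertex}.

\subsection{Organization}

Section~\ref{sec:setting} defines the weights and states the cited tools. Section~\ref{sec:sum} proves Theorems~\ref{thm:sum} and~\ref{thm:sheets}, Section~\ref{sec:vertex} proves Theorem~\ref{thm:weights}, and Section~\ref{sec:low} proves Theorem~\ref{thm:low}.

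\section{Setting: the vertex variety and its class}\label{sec:setting}

\subsection{The Lagrangian Grassmannian}

Let $H=\C^p$ with basis $e_a$. Let $X$ be the Lagrangian Grassmannian of $H\oplus H^*$, of dimension $n=p(p+1)/2$. The graphs of symmetric maps $m\colon H\to H^*$ form \emph{the chart} of $X$. The minors of $m$ are the Pl\"ucker coordinates, that is, sections of $\cO(1)$. The symplectic group $\Sp$ contains $\GL(H)$, the group $\mathsf N$ of shifts $m\mapsto m+s$, and the opposite group $\mathsf N^-$. The product $\mathsf N\cdot\GL(H)\cdot\mathsf N^-$ is dense in $\Sp$. Let $T\subset\GL(H)$ be the diagonal torus, and let $t_a$ be the weight of $e_a^*$.

Let $B\subset\Sp$ be the Borel subgroup fixing the spaces $J_k=\operatorname{span}(e_a^*:a>p-k)$. The $T$-fixed points of $X$ are
\[
L_S=\operatorname{span}(e_a:a\notin S)\oplus\operatorname{span}(e_a^*:a\in S),\qquad S\subseteq[p].
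\]
The Schubert cell $X_S=B\cdot L_S$ consists of the $L$ with $\dim L\cap J_k=\dim L_S\cap J_k$ for all $k$. Its codimension is $\|S\|=\sum_{a\in S}a$.

The polynomial $\det(m_1+\dots+m_d)$ is a section of $\cO(1,\dots,1)$ on $X^d$. The \emph{vertex variety} $U_d$ is its nonvanishing locus. Thus $(L_1,\dots,L_d)\in U_d$ if and only if the conditions
\begin{equation}\label{eq:kirchhoff}
(x,\xi_e)\in L_e\quad(1\le e\le d),\qquad \xi_1+\dots+\xi_d=0
\end{equation}
have only the zero solution.

\subsection{Characteristic classes}

We write $\int\varphi\,d\chi$ for the Euler integral of a constructible function. We use freely that a variety with a torus action has the Euler characteristic of its fixed locus. We also use Kleiman's theorem \cite{Kl} that general translates in a homogeneous variety are transversal.

Let $c(\varphi)$ be the Chern--Schwartz--MacPherson class \cite{Mac} and $c^T(\varphi)$ its equivariant version \cite{Oh}. They commute with proper pushforward and exterior products, and the class of a smooth variety is the total Chern class of its tangent bundle. We need three further results on a smooth variety $M$.
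\begin{enumerate}
\item[(C1)] If $\varphi$ and $\psi$ are constructible for transversal Whitney stratifications, then $c(\varphi\psi)=c(\varphi)c(\psi)/c(TM)$ \cite[Theorem~1.2]{Sch}. The same holds equivariantly \cite[Appendix]{AMSS}. In particular, if $M$ is projective and homogeneous and $g$ is general, then $\int\varphi\cdot g\psi\,d\chi$ depends on $\varphi$ only through $c(\varphi)$.
\item[(C2)] Let $\C^*$ scale the fibers of $T^*M$ with weight $-\hbar$. The $T\times\C^*$-equivariant class of the characteristic cycle $\CC(\varphi)$, restricted to the zero section and evaluated at $\hbar=1$, is $c^T(\varphi)$ \cite[Theorem~1.1]{AMSS}.
\item[(C3)] Let $Y\subset M$ be closed and irreducible, and let $f$ be a regular function such that $Y^\circ=Y\setminus\{f=0\}$ is smooth. As $\lambda\to0$, the cycle $T^*_{Y^\circ}M+\lambda\,d\log f$ specializes to $(-1)^{\dim Y}\CC(\one_{Y^\circ})$ \cite[Theorem~3.2]{Gi}.
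\end{enumerate}

The classes $c(X_S)$ form a $\mathbb Z$-basis of $H^*(X)$, since their leading terms are the Schubert classes.

\begin{definition}
The integers $w_p$ are defined by
\[
c(U_d)=\sum_{S_1,\dots,S_d}w_p(S_1,\dots,S_d)\ \bigotimes_e(-1)^{\|S_e\|}c(X_{S_e}).
\]
An isolated vertex has weight $1$.
\end{definition}

\begin{lemma}\label{lem:transform}
Let a linear algebraic group containing $T$ act on smooth projective varieties $Z$ and $M$, transitively on $Z$, with $Z^T$ finite. Let $\kappa$ be an invariant constructible function on $Z\times M$, and $\varphi$ a $T$-invariant one on $Z$. Then
\[
c^T\Bigl(\int_Z\varphi(y)\kappa(y,\cdot)\,d\chi(y)\Bigr)=\sum_{y\in Z^T}\frac{c^T(\varphi)|_y}{e(T_yZ)}\,c^T\bigl(\kappa(y,\cdot)\bigr),
\]
where $e$ denotes the product of the weights.
\end{lemma}

\begin{proof}
The strata of an invariant Whitney stratification for $\kappa$ submerse onto $Z$. By (C1), $c^T(\varphi\kappa)=c^T(\varphi)c^T(\kappa)/c^T(TZ)$. The case $\varphi=\one_y$ shows that $c^T(\kappa)/c^T(TZ)$ restricts to $c^T(\kappa(y,\cdot))$ on $\{y\}\times M$. Now push forward to $M$ and localize on $Z$.
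\end{proof}

For a one-parameter subgroup $\tau$ of $T$, the \emph{retraction} $L\mapsto\lim_{s\to0}\tau(s)L$ commutes with the centralizer of $\tau$. That group is transitive on each component of the fixed locus. Applying Lemma~\ref{lem:transform} to the graph of the retraction gives the \emph{lifting principle}: a linear relation between the classes $c^T$ of functions on the fixed locus also holds for their pullbacks to $X$. The same is true for $X^d$.

\section{The state sum and the sheets at infinity}\label{sec:sum}

\subsection{Critical points and Euler characteristics}

Let $M$ be a product of Lagrangian Grassmannians, with the action of the product of their symplectic groups. A \emph{datum} on $M$ is a closed irreducible subvariety $Y$ with a section $s$ of $\cO(1,\dots,1)$ such that $Y^\circ=Y\setminus\{s=0\}$ is smooth and nonempty.

\begin{lemma}\label{lem:euler}
Let $(Y,s)$ and $(Y',s')$ be data and let $g$ be general. On the smooth variety $U=Y^\circ\cap gY'^\circ$, the critical scheme of $s/gs'$ is finite of length $(-1)^{\dim U}\chi(U)$.
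\end{lemma}

\begin{proof}
Choose resolutions of $Y$ and $Y'$ that are isomorphisms over $Y^\circ$ and $Y'^\circ$ and have simple normal crossing boundary. By Kleiman's theorem, the fiber product over $M$ of the first with the translate of the second is a smooth compactification $\bar U$ of $U$ with simple normal crossing boundary. Each boundary component comes from exactly one of the two resolutions. Along it $s/gs'$ has positive order in the first case and negative order in the second.

Hence $d\log(s/gs')$ has no zero on the boundary as a section of $\Omega^1_{\bar U}(\log)$. Its zero scheme is projective and lies in the affine variety $U$, so it is finite. Its length is the top Chern number of $\Omega^1_{\bar U}(\log)$, which equals $(-1)^{\dim U}\chi(U)$.
\end{proof}

\begin{lemma}\label{lem:positive}
For general $g_1,\dots,g_d\in\Sp$ and $S^c=[p]\setminus S$,
\[
w_p(S_1,\dots,S_d)=(-1)^{\sum\|S_e\|}\chi\Bigl(U_d\cap\prod_eg_eX_{S_e^c}\Bigr)\ \ge\ 0 .
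\]
Moreover $w_p(\emptyset,\dots,\emptyset)=1$ and $w_p(S,S')=\delta_{S,S'}$.
\end{lemma}

\begin{proof}
A general pair of Borel subgroups is conjugate to the opposite pair $(B,B^-)$, and the corresponding translate of $X_{S^c}$ is $B^-\cdot L_S$. Counting $T$-fixed points gives $\chi(X_{S'}\cap gX_{S^c})=\delta_{S,S'}$. The equality now follows from (C1). The cell $X_{S^c}$ has dimension $\|S\|$ and is the complement of a hyperplane section in its closure, so Lemma~\ref{lem:euler} gives the inequality.

The first value holds because $U_d$ is open and dense. For the second, the reflection $m_2\mapsto-m_2$ turns $U_2$ into the set of transversal pairs. The fixed points $L_{S^c}$ and $L_{S'}$ are transversal exactly when $S=S'$.
\end{proof}

\subsection{The Bethe function}

We may assume that $G$ has no isolated vertex. To each half-edge $a=(i,e)$ attach two points $L_a,L_a'$ of the Lagrangian Grassmannian $X_a$ for the dimension $p_i$, with chart coordinates $m_a,Q_a$. For an edge with half-edges $a,b$ and with $A_e$ of full rank, expand
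\[
\det\begin{pmatrix}Q_a&\varepsilon A_e\\ \varepsilon A_e^\T&Q_b\end{pmatrix}=\sum_r\varepsilon^{2r}\eta_r .
\]
Each $\eta_r$ is a section of $\cO(1,1)$. We use two kinds of \emph{edge data} $(Y_e,s_e)$ in the variables $(L_a',L_b')$.
\begin{itemize}
\item The \emph{full datum} is $(X_a\times X_b,\sum_r\eta_r)$.
\item The \emph{datum of rank $r$}, for $0\le r\le\min(p_i,p_j)$, has $s_e=\eta_r$. Here $Y_e$ is the locus where the kernels $L_a'\cap H$ and $L_b'\cap H$ both have dimension at least $r$.
\end{itemize}
The section $\eta_r$ is bilinear in the minors of $Q_a$ and $Q_b$ of sizes $p_i-r$ and $p_j-r$. The group $\mathsf N^-$ changes these minors by larger ones, which vanish on $Y_e$. Thus the datum of rank $r$ is invariant under $\mathsf N^-\times\mathsf N^-$. Split $Q_a$ and $Q_b$ into blocks, the first of size $r$. Where the second diagonal blocks are invertible, we have on $Y_e$
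\begin{equation}\label{eq:eta}
\eta_r=\pm\det Q_{a,22}\,\det Q_{b,22}\,\det(K_a^\T A_eK_b)^2,\qquad K=\begin{pmatrix}I\\-Q_{22}^{-1}Q_{21}\end{pmatrix}.
\end{equation}
So $\eta_r\ne0$ exactly when both kernels have dimension $r$ and $A_e$ pairs them perfectly.

Choose a datum for every edge and put
\[
f=\frac{\prod_i\det\bigl(D_i-\sum_{a\text{ at }i}m_a\bigr)\ \prod_es_e}{\prod_a\det(Q_a-m_a)} .
\]
Let $U$ be the subset of $\prod_aX_a\times\prod_eY_e$ on which no factor vanishes. It includes points outside the chart, and $f$ is a regular function on it.

\begin{proposition}\label{prop:count}
For general $(D,A)$ the critical points of $f$ on $U$ are nondegenerate and lie in the chart. Their number is the sum \eqref{eq:sum}, restricted to the labelings with $|S_e|=r$ on each edge that has the datum of rank $r$.
\end{proposition}

\begin{proof}
\emph{Step 1: general coefficients are general translates.} Start from $D=0$ and translate the edge data by a general $g\in\prod_a\Sp$. Each translated datum is a shift, $Q_a\mapsto Q_a+\sigma_a$, of the datum for a general matrix $A_e$. For a datum of rank $r$ this follows from the invariance under $\mathsf N^-\times\mathsf N^-$. The full datum vanishes where $L_a'\oplus L_b'$ meets a fixed Lagrangian subspace, and a general translate of that subspace is the graph of a general symmetric matrix. Shifting $m_a$ by the same $\sigma_a$ gives the function $f$ with general $D_i=\sum_{a\text{ at }i}\sigma_a$.

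The denominator of $f$ is invariant under the diagonal action of $\Sp$ on each pair $(L_a,L_a')$. Translating it by a general element of $\prod_a(\Sp\times\Sp)$ is therefore equivalent to translating the edge data. Since $\dim U$ is even, Lemma~\ref{lem:euler} shows that the critical scheme has length $\chi(U)$.

\emph{Step 2: transversality.} Let $O$ be the set where every $L_a$ is transversal to $L_a'$. It is homogeneous under $\prod_a\Sp$. For fixed $L_a$, the logarithmic derivative of $\det(Q_a-m_a)$ in $L_a$ identifies the possible $L_a'$ with an affine space over $T^*_{L_a}X_a$. The same holds with the roles exchanged.

Hence the equations $\partial_L\log f=0$ define a subvariety $\Lambda_V\subset O$ isomorphic to $\prod_iU_{d_i}$. The remaining critical equations define an affine bundle $\Lambda_E\subset O$ over $\prod_eY_e^\circ$. Both are smooth and irreducible of dimension $\frac12\dim O$. Translating the edge data translates $\Lambda_E$ and does not change $\Lambda_V$. By Kleiman's theorem the intersection is transversal and lies in the dense part of $\Lambda_V$ contained in the chart.

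\emph{Step 3: the Euler characteristic.} Let $\kappa_e(L_a,L_b)$ be the Euler characteristic of the set of $(L_a',L_b')\in Y_e^\circ$ with $L_a'$ transversal to $L_a$ and $L_b'$ transversal to $L_b$. With $D=0$ and translated data,
\[
\chi(U)=\int\prod_i\one_{U_{d_i}}\prod_e\kappa_e\,d\chi .
\]
By (C1) we may replace each $\one_{U_{d_i}}$ by the combination of products of cells that has the same class. It remains to compute the integral of $\kappa_e$ over $X_S\times X_{S'}$.

By the LU decomposition, an element of $B\times B$ carries a general translate of the datum to the unshifted datum for $A_e=\sum_ke_k^*\otimes e_k^*$, where $k\le\min(p_i,p_j)$. This does not move the cells. The subtorus of $T\times T$ fixing this matrix surjects onto both factors. Its only possible fixed point in the variety under consideration is
\[
(L_a,L_b,L_a',L_b')=(L_S,L_{S'},L_{S^c},L_{S'^c}).
\]
There the two kernels are spanned by the $e_k$ with $k\in S$ and with $k\in S'$. The full section is nonzero at this point exactly when $S=S'\subseteq[\min(p_i,p_j)]$. For the datum of rank $r$ we need in addition $|S|=r$. The integral is $1$ in these cases and $0$ otherwise. The signs $(-1)^{\|S\|}$ at the two ends of an edge cancel.
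\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Take the full datum on every edge and put $W_a=(Q_a-m_a)^{-1}$. The critical equations in $m$ say that $W_a=V_i:=(D_i-\sum m_a)^{-1}$ for all $a$ at $i$. After eliminating $m_a=Q_a-V_i^{-1}$, this is the second equation of \eqref{eq:system} at $z=0$. The critical equations in $Q$ say that $W_a$ and $W_b$ are the diagonal blocks of the inverse of the edge matrix, which is the first equation. Thus critical points in the chart correspond bijectively to solutions. Apply Proposition~\ref{prop:count} and Lemma~\ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheets}]
(a) Consider one edge with weight $\varepsilon A_e$. For general $(W_a,W_b)$, a congruence depending locally analytically on these matrices makes both equal to the identity and makes $A_e$ diagonal, with entries $\beta_k\ne0$. Fix $S\subseteq[\min(p_i,p_j)]$. Let $Q_a$ and $Q_b$ be diagonal with entries
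\[
\tfrac12\Bigl(1\mp\sqrt{1+4\varepsilon^2\beta_k^2}\Bigr),
\]
with the minus sign exactly for $k\in S$, and with entries $1$ beyond $\min(p_i,p_j)$. This branch is analytic in $(W_a,W_b,\varepsilon)$. For small $\varepsilon\ne0$ it solves the first equation of \eqref{eq:system}.

At $\varepsilon=0$ the branch solves the critical equations of the datum of rank $|S|$. This follows from \eqref{eq:eta}, whose last factor is stationary because $A_e$ is diagonal. By dimension, products of these branches fill a dense open subset of the irreducible variety $\Lambda_E$ for the data of ranks $(r_e)$. Shifts and congruences preserve this description and act transitively on the part of $O$ in the chart. By Kleiman's theorem, for general $(D,A)$ every critical point for the rank data lies on such a product of branches.

These intersections with $\Lambda_V$ are transversal, so they continue analytically in $(D,\varepsilon)$ to distinct solutions for the coefficients $(D,\varepsilon A)$. Proposition~\ref{prop:count} counts them for each $(r_e)$. By Theorem~\ref{thm:sum} their total number is $N_\bp(G)$.

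A general $D$ is congruent to the identity, so the same holds near $D=I$ for general $A$. Now write $(D-z,A)=-z\,(I-D/z,\,-A/z)$. The factor $-z$ multiplies each $Q_a$ by $-z$ and divides each $V_i$ by $-z$. We obtain $N_\bp(G)$ branches with the stated properties, hence all of them.

(b) At $\varepsilon=0$ we have $\tr(V_iQ_a)=p_i-r_e$. The vertex equation with $D=I$ then gives
\[
-z\sum_i\tr V_i\ \longrightarrow\ \sum_ip_i-2\sum_er_e\qquad(z\to\infty).
\]
By Lemma~\ref{lem:positive} exactly one branch has all $r_e=0$. It is the branch of the resolvent, on which $\sum_i\tr V_i$ is a multiple of the Stieltjes transform. So the characteristic polynomial of $\sum_i\tr V_i$ over $\C(z)$ has a simple root. The generic curve is irreducible \cite[Theorem~14.2]{W}, so this polynomial is a power of the minimal polynomial. Hence the two coincide.
\end{proof}

\section{Complete quadrics and the vertex weights}\label{sec:vertex}

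From now on $\st S=(-1)^{\|S\|}c^T(X_S)$. These classes form a basis over the local ring at $t=0$, because their values at $t=0$ form a basis of $H^*(X)$. To prove Theorem~\ref{thm:weights} it is therefore enough to show that \eqref{eq:weights} equals $c^T(U_d)$.

Permutation matrices act on $X$, and hence on its equivariant cohomology. To compute the action, take the line $\PP(\operatorname{span}(e_a^*,e_{a+1}^*))$ with the points $P=[e_{a+1}^*]$ and $P'=[e_a^*]$, and put $\mathbb A=\PP^1\setminus P$. Restriction to $P$ and $P'$ verifies
\begin{equation}\label{eq:P1}
c^T(P')=\frac{c^T(P)-u_ac^T(\mathbb A)}{1-u_a},\qquad
c^T(\mathbb A\setminus P')=\frac{c^T(\mathbb A)-c^T(P)}{1-u_a}.
\end{equation}
If $S$ splits $\{a,a+1\}$, then $X_S\cup X_{s_aS}$ retracts onto this line. Otherwise $X_S$ is invariant under $s_a$. The lifting principle gives \eqref{eq:action}.

\subsection{The part of the vertex variety in the chart}

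Let $U_d^0\subset U_d$ be the set where all $L_e$ lie in the chart. We compute its class using the following standard facts on complete quadrics \cite{DP}.

A complete quadric is a flag $H^*=K_0\supsetneq\dots\supsetneq K_k=0$ with a nondegenerate quadratic form, up to scale, on each $K_{j-1}/K_j$. Complete quadrics form a smooth projective variety. Let $\cQ$ be the total space of the pullback to it of the tautological line bundle of $\PP(\Sym^2H)$. It has finitely many $\GL(H)$-orbits and a proper birational map $y\mapsto\bar y$ to $\Sym^2H$.

For invertible $V\in\Sym^2H$ consider the space $\{F\in\operatorname{End}H:FV\text{ symmetric}\}$. These spaces extend to a subbundle $\fp$ of rank $n$ in $\cQ\times\operatorname{End}H$. The fiber $\fp_y$ consists of the $F$ such that $F^\T$ preserves the flag and is self-adjoint on each quotient. Its annihilator $\fk_y$ under the trace form is defined in the same way with skew-adjoint in place of self-adjoint.

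The $T$-fixed complete quadrics are the permutations of those given by the patterns $\gamma$ of $[p]$. For a pattern, $K_{j-1}/K_j$ is spanned by the $e_a^*$ with $a\in B_j$, and it carries the form $e_a^2$ or $e_ae_{a+1}$.

Let $\mathsf K_y=\mathsf N\rtimes\exp\fk_y$. This group has finitely many orbits on $X$. Indeed, the $\mathsf N$-orbit of $L$ is determined by $L\cap H^*$. The unipotent radical of $\exp\fk_y$ reduces this subspace to its graded pieces, and the orthogonal groups have finitely many orbits on those. Call an orbit \emph{nondegenerate} if all the graded pieces are nondegenerate subspaces.

\begin{proposition}\label{prop:open}
We have
\[
c^T(U_d^0)=\sum_y\omega_y\Bigl(\sum_\Omega(-1)^{\codim\Omega}c^T(\Omega)\Bigr)^{\otimes d},\qquad\omega_y=\frac{e(\fp_y)}{e(T_y\cQ)} .
\]
Here $y$ runs over the $T$-fixed points of the zero section of $\cQ$, and $\Omega$ over the nondegenerate orbits of $\mathsf K_y$. All weights of $\fp_y$, and the weight of the fiber direction of $\cQ$, are shifted by $-1$.
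\end{proposition}

\begin{proof}
\emph{Step 1: the twisted cotangent bundle.} Let $\cT$ be the vector bundle over $X$ of triples $(L,\zeta,\lambda)$ with $\zeta\in\mathfrak{sp}$, $\lambda\in\C$ and $\zeta|_L=\lambda/2$. Write
\[
\zeta=\begin{pmatrix}\lambda/2-F&V\\ C&F^\T-\lambda/2\end{pmatrix},
\]
with $V$ and $C$ symmetric. The identity $\zeta^2=\lambda^2/4$ says that
\begin{equation}\label{eq:zeta}
F(\lambda-F)=VC,\qquad FV\text{ and }CF\text{ are symmetric}.
\end{equation}
For $\lambda\ne0$ every solution of \eqref{eq:zeta} determines a point of $\cT$. Over the chart, $(m,V,\lambda)$ are coordinates and $F=Vm$. If $V$ is invertible, then $L$ lies in the chart.

The bundle $\cT$ is the usual family of cotangent bundles twisted by $\cO(1)$. Its fiber at $\lambda=0$ is $T^*X$, and $\zeta$ is the moment map. A section $s$ of $\cO(k)$ gives a section $\frac\lambda k\,d\log s$ of $\cT$ over $\{s\ne0\}$, with $V=\frac\lambda k\,\partial_m\log s$ in the chart. Locally on $X$ we have $\cT\cong T^*X\times\C$, so (C3) applies. Let $\C^*$ scale $(\zeta,\lambda)$ and the fibers of $\cQ$ with weight $-\hbar=-1$.

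Let $\cT_d$ be the fiber product of $d$ copies of $\cT$ over the $\lambda$-line. Regard $\det\sum m_e$ as a section of $\cO(p+1,\dots,p+1)$. Its nonvanishing locus is then $U_d^0$. Let $\Lambda\subset\cT_d$ be the closure of
\[
\Bigl\{\lambda\ne0,\quad V_1=\dots=V_d=\tfrac\lambda{p+1}\bigl(\textstyle\sum m_e\bigr)^{-1}\Bigr\}.
\]
By (C2) and (C3), $[\Lambda]=(-1)^{dn}c^T(U_d^0)$.

\emph{Step 2: one half-edge.} Let $Y^+\subset\cQ\times\cT$ be defined by $V=\bar y$ and $F\in\fp_y$. Let $Y$ be the closure of its part with $V$ invertible. It is irreducible of dimension $2n+1$.

For fixed $(y,\lambda)$, the conditions defining $Y^+$ say that the moment map of $\mathsf K_y$ equals a fixed character of its Lie algebra. Over a point $L$ they define either the empty set or a coset of the conormal space of the orbit of $L$. There are finitely many orbits, so every fiber of $Y^+\to\cQ\times\C$ has dimension at most $n$.

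For $\lambda=0$ these fibers are isotropic in $T^*X$, by the following general fact. If the moment map of a connected group equals a fixed character on an isotropic subvariety, then the union of the translates of that subvariety is isotropic.

\emph{Step 3: the vertex.} In $\cQ\times\cT_d$ form the refined intersection product of the $d$ pullbacks of $[Y]$. Its support is proper over $\cT_d$. On this support
\[
F_1+\dots+F_d-\frac{\lambda}{p+1}\,I
\]
is a section of $\fp$. Its localized Euler class is an equivariant class $\Theta$ of dimension $dn+1$, supported on its zero set $Z$. We claim that $\Theta$ pushes forward to $[\Lambda]$.

First let $\lambda\ne0$. By \eqref{eq:zeta} each $F_e$ acts on the cokernel of $V$ with eigenvalues in $\{0,\lambda\}$. Taking traces on the cokernel shows that, on $Z$, the corank of $V$ is a multiple of $p+1$. Hence $V$ is invertible. There the section is $V\sum m_e-\lambda/(p+1)$, which vanishes transversally. So this part of $Z$ is reduced and maps isomorphically onto a dense subset of $\Lambda$.

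Now let $\lambda=0$. For fixed $y$, the fiber of $Z$ is isotropic in $T^*X^d$ by Step~2. The moment map of $\GL(H)$ vanishes on it, since $\sum F_e=0$. As $\cQ$ has finitely many orbits, the general fact in Step~2 shows that the image of this part of $Z$ is isotropic. It has dimension at most $dn$ and does not contribute to a cycle of dimension $dn+1$. This proves the claim.

The fixed points of $T\times\C^*$ on $\cQ$ are the points $y$ in the statement. Localization on $\cQ$ gives
\[
[\Lambda]=\sum_y\omega_y[Y_y]^{\otimes d},
\]
where $[Y_y]$ is the restriction of $[Y]$ to $\{y\}\times\cT$.

\emph{Step 4: the fiber over a fixed point.} Every component of $Y_y$ has dimension at least $n+1$. By Step~2 the dimension is exactly $n+1$, and no component lies in $\{\lambda=0\}$. It suffices to describe $Y_y$ at $\lambda=1$.

Near a point of $Y^+$ with $V=0$ and $\lambda=1$, the spectrum of $F$ is close to $\{0,1\}$. Let $P$ be the spectral projection of $F$ for the part near $1$. It is a polynomial in $F$, so $P\in\fp$ and $CP$ is symmetric. Conversely, suppose that $P\in\fp$ is idempotent, $CP$ is symmetric and $VC$ is small. Then $VC\in\fp$ commutes with $P$, and
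\[
F=\tfrac12+\bigl(P-\tfrac12\bigr)\sqrt{1-4VC}
\]
gives a point of $Y^+$. These two constructions are mutually inverse. The idempotents of $\fp$ form a smooth family over $\cQ$, since taking the spectral projection retracts a neighborhood in $\fp$ onto them fiberwise. The matrices $C$ form a vector bundle over this family. So $Y^+$ is smooth over $\cQ$ at such points. It follows that $Y=Y^+$ there and that $Y_y$ is reduced.

On $Y_y$ we have $F=P$, and $L\cap H^*$ is the image of $P^\T$. Its graded pieces are images of self-adjoint projections. Hence $L$ lies in a nondegenerate orbit.

Conversely, let $\Omega$ be a nondegenerate orbit. Consider the sets $S$ for which $L_S\cap H^*$ has the same graded dimensions as the points of $\Omega$. Let $s$ be the product of the Pl\"ucker coordinates dual to these $L_S$, and let $k$ be their number. These coordinates have extreme weight on $\bar\Omega$ for a one-parameter subgroup defining the flag. So on $\bar\Omega$ they are invariant under the unipotent radical of $\mathsf K_y$. Their product is also invariant under the factors $\mathrm{SO}_2$, whose weights cancel. It vanishes where the graded dimensions change or a graded piece becomes an isotropic line, that is, exactly on $\bar\Omega\setminus\Omega$.

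The part of $Y_y$ over $\Omega$ is therefore $T^*_\Omega X+\frac\lambda k\,d\log s$ for $\lambda\ne0$. By (C2) and (C3), $[Y_y]=\sum_\Omega(-1)^{\dim\Omega}c^T(\Omega)$. Substitution in Step~3 completes the proof.
\end{proof}

We now evaluate the terms at the fixed point of a pattern $\gamma$ of $[p]$. The weights of $T_y\cQ$ are:
\begin{itemize}
\item $t_a-t_b$ for $a<b$ in different blocks;
\item $\pm u_a$ for each block $\{a,a+1\}$;
\item $\theta_j-\theta_{j+1}$ for $j<k$, and $-1-\theta_1$.
\end{itemize}
The weights of $\fp_y$ are $-(1+t_a-t_b)$ for $a<b$ in different blocks, $-1\pm u_a$ for each block $\{a,a+1\}$, and $-1$ once for every block. If $\gamma$ has $b$ blocks of size two, this gives $\omega_y=2^b\Delta_p\rho_\gamma$. The stabilizer of $y$ in $\fS_p$ has order $2^b$.

A nondegenerate orbit is the preimage under a retraction of a product of copies of $\mathbb A\setminus P'$, one for each block of size two in which the graded piece is a line. By \eqref{eq:P1} and the lifting principle, the tensor power in Proposition~\ref{prop:open} is $v_\gamma$. Thus
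\begin{equation}\label{eq:open}
c^T(U_d^0)=\sum_{\pi\in\fS_p}\pi\Bigl(\Delta_p\sum_{\gamma\text{ pattern of }[p]}\rho_\gamma v_\gamma\Bigr).
\end{equation}

\subsection{The remaining strata}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Put $I_e=L_e\cap H^*$. The space $L_e$ is determined by $I_e$ and a symmetric form $m_e$ on the annihilator of $I_e$ in $H$. By \eqref{eq:kirchhoff}, $(L_e)\in U_d$ if and only if the $I_e$ are linearly independent and $\sum m_e$ is nondegenerate on the annihilator of $\sum I_e$.

Let $J\subseteq H^*$ have dimension $c=p-q$. The symplectic reduction $L^J=(L\cap J^\perp+J)/J$ is a point of the Lagrangian Grassmannian for the dimension $q$. It lies in the chart exactly when $L\cap H^*\subseteq J$. Hence $(L_e)\in U_d$ if and only if there is a subspace $J$ with
\[
J=\bigoplus_e(L_e\cap J)\qquad\text{and}\qquad(L_e^J)_e\in U_d^0,
\]
and this $J$ is unique. Since $\sum_k(-1)^k\binom lk=0$ for $l>0$, the indicator function of the first condition is
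\begin{equation}\label{eq:mobius}
\one\Bigl[\sum_e\dim L_e\cap J=c\Bigr]\ \sum_k(-1)^k\chi\bigl\{J'\subseteq J:\ \dim J/J'=k,\ L_e\cap J\subseteq J'\text{ for all }e\bigr\}.
\end{equation}
We may integrate over complete flags in $J$ instead of over $J'$, provided that we divide the $k$-th term by $k!\,(c-k)!$. Then $\one_{U_d}$ is a sum over $c$ of Euler integrals of $\GL(H)$-invariant functions $\kappa_c$. The $c$-th integral is over the variety of flags in $H^*$ of dimensions $1,\dots,c$.

At the standard flag $J_1\subset\dots\subset J_c=J$, the function $\kappa_c$ is pulled back under the retraction $L\mapsto(L^J,L\cap J)$. It is the product of $\one_{U_d^0}$, in dimension $q$, with a combination of products of Schubert cells in the Grassmannians of $J$. With $M$ and $m$ as in the definition of $\alpha_q$, and for $c>0$, a product of cells has coefficient zero unless $|M|=c$. In that case its coefficient is
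\[
\sum_{k=0}^{m-1}\frac{(-1)^k}{k!\,(c-k)!}=\frac{(-1)^{m-1}}{c!}\binom{c-1}{m-1}.
\]
In the signed basis $\st S$ this coefficient becomes $\alpha_q(S)$. By \eqref{eq:open} and the lifting principle, the class of $\kappa_c$ at the standard flag is
\[
\sum_{\pi\in\fS_q}\pi\Bigl(\Delta_q\sum_{\gamma\text{ pattern of }[q]}\rho_\gamma v_\gamma\Bigr).
\]
Finally apply Lemma~\ref{lem:transform} with $\varphi=1$. The fixed flags are indexed by $\fS_p/\fS_q$. The factor at the standard flag is $\Delta_p/\Delta_q$, which is invariant under $\fS_q$. Summing over $q$ gives \eqref{eq:weights}.
\end{proof}

\section{Dimensions two and three}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:low}(a)--(c)]
(a) Put $t_1=-t_2=u/2$, so that $\Delta_2=(1+u)/u$. The transposition sends $u$ to $-u$. On each singleton label it acts by $(1+uP_e)/(1-u)$, where $P_e$ exchanges $\{1\}$ and $\{2\}$. Let $\partial=\sum(1+P_e)$, summed over the singleton labels.

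The two patterns with $q=2$ together contribute
\[
\frac{(1-u)^{-j}}{u^2}\Bigl(\frac{(1-u)^j+(1+u)^j}2-1+u^2\Bigr)\ \longrightarrow\ 1+\binom j2 .
\]
For $q=1$ we have $\Delta_2\rho_\gamma=1/u$, and $v_\gamma$ has coefficients $\one_{\nu=1}$. The contribution tends to $-\partial v_\gamma$, which gives the three middle terms. For $q=0$ it tends to $(2-\partial)v_\gamma$. Here $v_\gamma$ is supported on $\sum|S_e|=2$, with coefficient $\frac12$ if $n_1=2$ and $-\frac12$ otherwise. This gives $\epsilon$.

(b) The diamond is a subdivision of three parallel edges, so $N_2=\sum w_2(S,S',S'')^2$. The triples containing $\emptyset$ contribute $10$. Among the other $27$ triples, one has weight $4$, six have weight $2$, seventeen have weight $1$ and three have weight $0$. The total is $67$.

For $k$ triangles each label occurs twice at the center. The term $1+\binom j2$ sums to $4^k(1+k^2/2)$. The terms with $\nu=0$ and with $\nu=2$ each sum to $-k2^k$, the value $\nu=1$ does not occur, and $\epsilon$ sums to $2k$.

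(c) Equality for $\beta\le1$ is \cite[Theorem~14.3(ii)]{W}. Inspection of (a) shows that $w_2\ge1$ whenever neither $1$ nor $2$ lies in exactly one of the labels. There are $L(G)^2$ labelings with this property at every vertex. One of them puts $\{2\}$ on the $2$-core and $\emptyset$ elsewhere. If $\beta\ge2$, the core has a vertex of degree $k\ge3$, whose weight is $1+\binom k2>1$. So $N_2(G)>L(G)^2$. The inequality $N_{p+1}\ge N_pN_1$ of \cite[Theorem~14.3(i)]{W} extends this to all $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(d)]
We compute $\sum_{S,S'}w_3(S,S,S',S')$ from Proposition~\ref{prop:open} and \eqref{eq:mobius}, with $t_1+t_2+t_3=0$. Each half-edge function there depends only on $I=L\cap H^*$. The spaces $I$ of dimension $0$ or $3$ form a point, and those of dimension $1$ or $2$ form a plane $\PP^2$. Record a class $\varphi$ on $\PP^2$ by its moments $\mu_k=\int\varphi h^k$, $k=0,1,2$, where $h$ is the hyperplane class.

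By counting torus-fixed points, the sum over equal labels on two half-edges is the Euler integral over the complement of a general divisor of type $(1,1)$ in $\PP^2\times\PP^2$. By (C1) it equals
\[
(\mu,\mu')=\sum_{k,l\le2}(-1)^{k+l}\binom{k+l}k\mu_k\mu_l' .
\]
This expression is defined equivariantly and commutes with $\fS_3$, so we may apply it term by term. Each sum over fixed points then becomes an integral by localization.

\emph{The terms with $q=3$.} Let $x$ and $y$ be the hyperplane classes of conics and of dual conics. Then $x^{5-k}y^k=1,2,4,4,2,1$ for $k=0,\dots,5$. Put $s=x+y$ and $b=xy$. Comparison at the fixed points shows that, up to sign, the moments for $\dim I=1$ are $(1,\ 1+y-x,\ 1-x+b/2)$. For $\dim I=2$ exchange $x$ and $y$. In both cases the self-pairing is
\[
\kappa=3-4s+2s^2+2b-3bs+\tfrac32b^2 .
\]
The same comparison gives $c(\fk)=1-s+\frac32b-\frac18s(9b-2s^2)$. Summation with the weights $\omega_y$ is the functional $-\int(\,\cdot\,)/((1+x)c(\fk))$ on complete conics. Its values are
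\[
\begin{array}{ccccccccccc}
1&s&s^2&b&s^3&bs&s^4&bs^2&b^2&bs^3&b^2s\\\hline
1&-2&-8&-2&-32&-8&-51&-14&-4&-28&-8
\end{array}
\]
It sends $\kappa$ to $9$ and $\kappa^2$ to $417$. The two triangles give $(2+2\kappa)^2$, which is sent to $1744$.

\emph{The terms with $q=2$.} Let $j=-t_3$ be the hyperplane class of the line $J$. Put $g=1+j-x$, where $x$ is now the hyperplane class of forms on $H^*/J$. The moments are
\[
\begin{array}{c|cc}
&J\not\subseteq I&J\subseteq I\\\hline
\dim I=1&-g\,(0,1,1-j)&(1,j,j^2)\\
\dim I=2&-(1,2-j,1-j+j^2)&-g\,(0,1,j)
\end{array}
\]
Exactly one of the four half-edges has $J\subseteq I$. Its triangle contributes $P_1=2g(4j-12j^2)$. The other triangle contributes $P_0=2-2j+4j^2+g^2(2-6j+6j^2)$. Summation over the three fixed quadrics on $H^*/J$ sends $g$ to $1-3j$ and $g^3$ to $4-8j$, modulo $j^2$. The integral of $2P_0P_1$ against $(1+j)^3$ over $\PP^2$ is then $-768$.

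\emph{The terms with $q=1$.} Let $k=t_1$ be the hyperplane class of the plane $J$. The weight in the integral over $J$ is $(1+k)^3/(1+2k)=1+k+k^2$. In the term $J'=J$ of \eqref{eq:mobius} the moments are:
\begin{itemize}
\item $-(1,2-k,1-k+k^2)$ for lines outside $J$;
\item $(2,1+k,k-k^2)$ for lines in $J$;
\item $-(2,3-k,1-k^2)$ for planes other than $J$.
\end{itemize}
Keeping the products with $\sum\dim I_e\cap J=2$ gives
\[
\int_{\PP^2}(1+k+k^2)(16-32k+96k^2)=80 .
\]
When $J'$ is a line, with class $j$, the last two triples become $(1,j,j^2)$ and $-(1,1+j-k,j-j^2-k^2)$. On the flag variety we have $j^2+k^2=jk$ and $\int j^2k=1$. This term contributes
\[
-2\int(1+k+k^2)(1+2j-k)(2-2k+4k^2)(2-4j-2k+4j^2+8jk-12j^2k)=32 .
\]

The terms with $q=0$ vanish, because the total size of the four labels is even. Altogether
\[
N_3=1744-768+80+32=1088.\qedhere
\]
\end{proof}

\section{Open problems}

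\begin{problem}
Formula \eqref{eq:weights} involves cancellation. Find combinatorial objects counted by the nonnegative integers $w_p(S_1,\dots,S_d)$.
\end{problem}

\begin{problem}
Determine the growth of $\log N_p(G)$ as $p\to\infty$ for a fixed graph with $\beta\ge2$. For the bowtie the sequence $N_p$ begins $4,\ 36,\ 1088$.
\end{problem}

\end{document}
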